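\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Th}{\operatorname{Th}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Lusztig strata and the Deligne--Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a complex algebraic group, possibly disconnected, with semisimple identity component. The Deligne--Simpson problem asks for which conjugacy classes $C_1,\dots,C_k$ the equation $g_1\cdots g_k=1$ can be solved with $g_i\in C_i$. We prove that for generic eigenvalues the answer depends only on the Lusztig strata of the classes. For connected $G$ we show that it depends on $G$ only through its Coxeter group, so that it is the same for $G$ and its Langlands dual. We also give an explicit sufficient condition for solvability, valid in all types.
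\end{abstract}

\section*{Introduction}

Lusztig partitioned a connected reductive group into finitely many strata in \cite{L15}, and extended this to a component $D$ of a disconnected group in \cite{L21}. The strata are the fibres of a map $E$, built from the Springer correspondence, with values in the irreducible representations of a Weyl group $W^D$. Each stratum is a union of conjugacy classes of one dimension. It is locally closed, by \cite{Ca} in the connected case and by \cite{CC} in general. In $GL_n$ a stratum is a sheet, so it is an irreducible family of classes. This fails in other groups: one stratum of $G_2$ consists of just two classes, the involutions and the short root elements. One would like to know what the classes in a stratum share besides their dimension. We show that they can be exchanged for one another in the Deligne--Simpson problem.

Let $G^\circ$ be semisimple, and let $C_1,\dots,C_k$ be $G^\circ$-conjugacy classes in $G$. A \emph{solution} is a tuple of elements $g_i\in C_i$ with $g_1\cdots g_k=1$. It is \emph{irreducible} if the $g_i$ do not normalize a common proper parabolic subgroup of $G^\circ$. Call a tuple of semisimple elements $s_i$ \emph{resonant} if there are a non-trivial cocharacter $\lambda$ of $G^\circ$ and $G^\circ$-conjugates $s_i'$ of $s_i$, commuting with $\lambda$, such that
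$$s_1'\cdots s_k'\in[L,L],\qquad L=C_{G^\circ}(\lambda).$$
The tuple $(C_i)$ is \emph{generic} if its semisimple parts are not resonant. All its solutions are then irreducible. For $SL_n$ this is the usual notion of generic eigenvalues: for $0<m<n$, no product of $m$ eigenvalues from each class equals $1$.

For $GL_n$ the problem was solved by Simpson \cite{Si} when one class is regular semisimple, by Katz \cite{Ka} for rigid tuples, and by Kostov \cite{Ko} for generic eigenvalues. Crawley-Boevey and Shaw \cite{CB,CBS} expressed the answer through Kac--Moody roots. A basic step in Kostov's work is that a class may be replaced by any other class of its sheet. These proofs rest on operations on matrices, such as middle convolution, which are not available for a general group. The results we know there concern special classes, for instance regular ones \cite{KNP} or rigid ones in $G_2$ \cite{DR}, or the irregular version of the problem \cite{JY}. Our main result extends Kostov's principle to all groups, with strata in place of sheets.

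\begin{main}\label{A}
Suppose that $C_i$ and $C_i'$ lie in the same Lusztig stratum, for every $i$. If $(C_i)$ has an irreducible solution and $(C_i')$ is generic, then $(C_i')$ has a solution. In particular, the solvability of a generic tuple depends only on the strata of its classes.
\end{main}

For connected $G$ the set of representations labelling the strata depends only on the Coxeter group $W$ \cite[2.3]{L15}. So does the answer to the problem.

\begin{main}\label{B}
Let $G$, $G'$ be connected semisimple groups whose Weyl groups are identified as Coxeter groups. Theorem \ref{A} remains true for classes $C_i\subset G$ and $C'_i\subset G'$ with $E(C_i)=E(C_i')$.
\end{main}

Thus the generic problems for $Sp_{2n}$ and $SO_{2n+1}$ have the same answer, and those for $F_4$ and $G_2$ have an extra symmetry.

For the third result let $G$ be connected, with maximal torus $T$ and root system $\Phi$, and let $S$ be the ring of polynomial functions on the Lie algebra of $T$. The representation $E(C_i)$ occurs exactly once in the lowest degree of $S$ in which it occurs. Let $E_i\subset S$ be that copy.

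\begin{main}\label{C}
Let $J\subset S$ be the ideal generated by the products $\prod_{\alpha\in\Phi^+\setminus\Phi_L}\alpha^{k-2}$, where $L$ runs over the maximal proper Levi subgroups containing $T$. If $(C_i)$ is generic and $f_1\cdots f_k\notin J$ for some $f_i\in E_i$, then $(C_i)$ has a solution.
\end{main}

This condition is also necessary for triples in rank two. We do not know whether it is necessary in general. Theorem \ref{criterion} gives a criterion that is necessary and sufficient for all generic tuples, but it involves an ideal $I$, defined by cohomology, for which we have no list of generators.

The idea is to attach a Borel subgroup to each $g_i$ and to study the relations among the resulting Chern classes on the variety of solutions. These relations do not change when the eigenvalues move. Springer fibres and orbital varieties then show that they decide solvability. Several ingredients come from earlier work. Our cell decomposition adapts those of Deodhar \cite{Deo} and Mellit \cite{Me}. For $GL_n$, Springer theory was applied to character varieties by Letellier \cite{Le}, and combined with Mellit's results by Ballandras \cite{Ba}. The description of strata by the top homology of Springer fibres is in \cite[2.2]{L15}. The ideal $J$ is that of Dahmen and Micchelli \cite{DM}, and $S/J$ is the cohomology ring of a toric hyperk\"ahler variety \cite{HS}.

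The first section constructs the ideal $I$ and shows that it is independent of the eigenvalues and of the characteristic. The second section proves the three theorems. The third contains examples.

\section*{Notation}

The group $G$ is a complex linear algebraic group with $G^\circ$ semisimple, and conjugacy is always under $G^\circ$. We fix $k\geq3$ and components $D_1,\dots,D_k$ of $G$ with $D_1\cdots D_k=G^\circ$. Moreover:
\begin{itemize}
\item $B=TU$ is a Borel subgroup of $G^\circ$, $U^-$ is opposite to $U$, and $\mathfrak g,\mathfrak t,\mathfrak n,\mathfrak n^-$ are the Lie algebras of $G^\circ,T,U,U^-$;
\item $\sigma_i\in D_i$ normalizes $B$ and $T$, and $T_i=C_T(\sigma_i)^\circ$;
\item $W_i=W^{D_i}$ is the group of fixed points of $\sigma_i$ in the Weyl group $W$; it acts on $T_i$ as a reflection group;
\item $S_i=H^*_{T_i}(\mathrm{pt})$ is the symmetric algebra on the characters of $T_i$, and $S_i^b$ is its part of polynomial degree $b$;
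\item $\TT=\prod T_i$, $\ \bS=\bigotimes S_i=H^*_\TT(\mathrm{pt})$, and $\cA=\prod T\sigma_i$;
\item a superscript $c$ denotes a maximal compact subgroup;
\item cohomology has coefficients in $\Ql$ for a fixed prime $\ell\geq5$, and Tate twists are omitted.
\end{itemize}

\section{The variety of solutions}

In this section we recall what we need about strata. We then decompose the variety of solutions into cells and use the cells to define the ideal $I$.

\subsection{Preliminaries on strata and generic tuples}\label{prelim}

Let $g=su\in D_i$ be a Jordan decomposition. After conjugation $s\in T\sigma_i$. The group $M=C_{G^\circ}(s)^\circ$ is reductive and contains $u$. It has maximal torus $T_i$ and Borel subgroup $T_iU^s$, and its Weyl group is a reflection subgroup of $W_i$ (\cite[\S\S7--8]{St}, \cite[1.8]{DiM}). Let $\cB_u$ be the variety of Borel subgroups of $M$ containing $u$, let $b=\dim\cB_u$, and let $E_M(u)$ be the Springer representation attached to $u$ and the trivial local system. The class of $g$ has dimension $\dim G-\dim T_i-2b$. We use the following facts.

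\begin{enumerate}[(a)]
\item $E_M(u)$ occurs once in $S_i^b$ and not in lower degree \cite{BM}. The $W_i$-module generated by this copy is irreducible and has the same two properties \cite[3.2]{LS}. By definition it is $E(g)$. We regard $E_M(u)\subset E(g)$ as subspaces of $S_i^b$.
\item The restriction map $S_i^b\to H^{2b}(\cB_u)$ is non-zero on $E_M(u)$. Indeed it is non-zero and equivariant \cite{HoS}, and it takes values in the invariants of the component group of $C_M(u)$, which form $E_M(u)$.
\item Let $X$ be the closure of an irreducible component of $(M\cdot u)\cap U^s$. Then $X$ has codimension $b$ in $U^s$, and its class $[X]\in H^{2b}_{T_i}(U^s)=S_i^b$ is a non-zero element of $E_M(u)$ \cite{Jo,Ho,BBM}.
\item The elements in the closure of the class of $g$ have semisimple part conjugate to $s$. The elements of $sU$ have semisimple part $U$-conjugate to $s$ \cite[\S1.1]{CC}.
\end{enumerate}

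By (d), conjugation gives a bijection $U\times^{U^s}sU^s\to sU$, which is therefore an isomorphism. So $\widetilde X=U\cdot(sX)$ is closed in $sU$, lies in the closure of the class of $g$, and has class $[X]$ in $H^*_{T_i}(sU)=S_i$.

\begin{lemma}\label{submersion}
If $(g_i)$ is an irreducible solution, then the map $(G^\circ)^k\to G^\circ$, $(h_i)\mapsto\prod h_ig_ih_i^{-1}$, is a submersion at $(1,\dots,1)$.
\end{lemma}
\begin{proof}
The image of the differential is $\sum_i\Ad(g_1\cdots g_{i-1})(1-\Ad g_i)\mathfrak g$. Its orthogonal for the Killing form is the space of vectors fixed by all the $g_i$. Suppose that $y\neq0$ is such a vector. If the nilpotent part of $y$ is non-zero, the $g_i$ normalize its Jacobson--Morozov parabolic subgroup. Otherwise they centralize the smallest torus whose Lie algebra contains $y$, so they normalize the parabolic subgroup attached to a non-trivial cocharacter of this torus. Both cases contradict irreducibility.
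\end{proof}

\begin{lemma}\label{closure}
Let $(C_i)$ be generic, with semisimple parts $s_i$.
\begin{enumerate}[(a)]
\item If $g_1\cdots g_k=1$ and $(g_i)_s$ is conjugate to $s_i$ for all $i$, then $(g_i)$ is irreducible.
\item If $1\in\overline{C_1}\cdots\overline{C_k}$, then $(C_i)$ has a solution.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that the $g_i$ normalize a proper parabolic subgroup $P=LU_P$. Let $\lambda$ be the sum of the coroots of $U_P$. Its centralizer is $L$, and it commutes with $N_GP\cap N_GL$. Let $\bar g_i=\lim_{z\to0}\lambda(z)g_i\lambda(z)^{-1}$ be the projection of $g_i$ to this group. Then $\prod\bar g_i=1$, and $(\bar g_i)_s$ is conjugate to $s_i$ by \ref{prelim}(d). The unipotent parts of the $\bar g_i$ lie in the normal subgroup $[L,L]$. Hence $\prod(\bar g_i)_s\in[L,L]$, and $(s_i)$ is resonant.

(b) Let $g_i\in\overline{C_i}$ have product $1$. This tuple is irreducible by (a). By Lemma \ref{submersion} and the implicit function theorem, all tuples $(g'_i)\in\prod C_i$ close enough to $(g_i)$ have conjugates with product $1$.
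\end{proof}

\begin{lemma}\label{perturb}
Let a compact group act on a manifold, and linearly on a vector space $V$. Let $K$ be a compact invariant subset of the manifold, and let $F_\varepsilon$ be equivariant smooth maps from a neighbourhood of $K$ to $V$, depending smoothly on $\varepsilon$. Suppose that $F_0$ vanishes on $K$ and is a submersion along $K$. Then for small $\varepsilon$ there is a continuous equivariant map $K\to F_\varepsilon^{-1}(0)$, along whose image $F_\varepsilon$ is a submersion.
\end{lemma}
\begin{proof}
Choose an invariant metric. By the inverse function theorem, a small normal disc to $F_0^{-1}(0)$ at $x\in K$ contains exactly one zero of $F_\varepsilon$. Send $x$ to this zero.
\end{proof}

\subsection{A cell decomposition}

Put $\widehat\cX=(G^\circ)^k\times\prod B\sigma_i$ and define
$$\gamma:\widehat\cX\to G^\circ,\quad \gamma(h,n)=h_1n_1h_1^{-1}\cdots h_kn_kh_k^{-1}.$$
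Let $\rho:\widehat\cX\to\cA$ send $(h,n)$ to the tuple $\tau$ with $n_i\in\tau_iU$. The group $G^\circ\times\TT$ acts on the fibres of $\rho$ by
$$(x,t)\cdot(h_i,n_i)=(xh_it_i^{-1},\,t_in_it_i^{-1}).$$
The action of $G^\circ$ is free, and we identify the quotient with $\cX=\{h_k=1\}$. So $\TT$ acts on $\cX$, and $\gamma:\cX\to G^\circ$ is equivariant if $t\in\TT$ acts on $G^\circ$ through conjugation by $t_k$. We set $\cY=\gamma^{-1}(1)\subset\cX$ and write $\cX_\tau$, $\cY_\tau$ for the fibres over $\tau\in\cA$.

\begin{proposition}\label{cells}
The variety $\cY$ has a finite filtration by closed subsets whose successive differences, called cells, have the following properties.
\begin{enumerate}[(a)]
\item Each cell is the product of an affine space and a torus. On it, $\rho$ is the projection to the torus, followed by a homomorphism to $T^k$ and a translation $T^k\to\cA$.
\item If $\rho$ is not surjective on a cell, the image of the cell consists of resonant tuples.
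\end{enumerate}
If $G$ is connected, the decomposition and (a) are defined over $\mathbb Z$ for the split form of $G$.
\end{proposition}
\begin{proof}
For $g\in G$ let $\nu(g)\in N_GT$ be defined by $g\in U\nu(g)U$. For each simple root $\alpha$ fix a homomorphism $SL_2\to G^\circ$. It gives $x_\alpha(a)\in U_\alpha$, the coroot $\alpha^\vee$, and a representative $\dot s_\alpha$ of the reflection. A \emph{letter} is an element $\dot s=\dot s_\alpha^{\pm1}$.

\emph{Step 1.} Let $g:Z\to G$ be a morphism with values in one Bruhat cell, and consider $g(z)x_\alpha(a)\dot s$ on $Z\times\mathbb A^1$. Write $g=u\nu u'$ with $u,u':Z\to U$ regular. Then $u'x_\alpha(a)=x_\alpha(a')u''$, where $a'-a$ is a regular function on $Z$. The element $u''$ lies in the unipotent radical of the minimal parabolic subgroup of $\alpha$, which $\dot s$ normalizes. Take $a'$ as a coordinate in place of $a$. If $\nu(\alpha)>0$ or $a'=0$, the new value of $\nu$ is $\nu\dot s$. If $\nu(\alpha)<0$ and $a'\neq0$, it is $\nu\,\alpha^\vee(\pm a')$, because
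$$x_\alpha(a')\dot s\in U_{-\alpha}\,\alpha^\vee(\pm a')\,U_\alpha .$$
So either $Z\times\mathbb A^1$ is mapped to one Bruhat cell, or it splits into a closed part $Z$ and an open part $Z\times\mathbb G_m$, each mapped to one Bruhat cell. On the open part we say that the letter has been \emph{replaced} by $\alpha^\vee(\pm a')$.

\emph{Step 2.} Let $i<k$, and let $h_i$ lie in $BwB$, where $\dot w=\dot s_1\cdots\dot s_l$ comes from a reduced expression. We can write uniquely
$$h_i=x_1(a_1)\dot s_1\cdots x_l(a_l)\dot s_l\cdot b=u\dot wb,\qquad b\in t_iU,\ t_i\in T,\ u\in U .$$
For $n_i\in\tau_iU$ we have $bn_ib^{-1}=t_i\tau_it_i^{-1}v$, and $v\in U$ can be used as a coordinate in place of $n_i$. There is also a unique expression
$$v\dot w^{-1}=x_l(a'_l)\dot s_l^{-1}\cdots x_1(a'_1)\dot s_1^{-1}\cdot v',\qquad v'\in U\cap\dot wU\dot w^{-1}.$$
Now $h_in_ih_i^{-1}=(u\dot w)(t_i\tau_it_i^{-1})(v\dot w^{-1})u^{-1}$. So right multiplication by $h_in_ih_i^{-1}$ consists of $l$ operations as in Step 1, multiplication by $t_i\tau_it_i^{-1}$, another $l$ such operations, and multiplication by an element of $U$. The last does not change $\nu$.

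Do this for $i=1,\dots,k-1$ in turn. The space of the $(h_i,n_i)_{i<k}$ is then decomposed into pieces
$$\mathbb A^a\times\mathbb G_m^e\times\textstyle\prod_{i<k}(T\times T\sigma_i).$$
On each piece, the value of $\nu$ at $\prod_{i<k}h_in_ih_i^{-1}$ is obtained from the word
\begin{equation}\label{word}
\textstyle\prod_{i<k}\dot w_i\,(t_i\tau_it_i^{-1})\,\dot w_i^{-1}
\end{equation}
by replacing $e$ of its letters. The variety $\cY$ is the union of the pieces mapped to $B\sigma_k^{-1}$, and on them $\tau_k=\nu^{-1}$. This proves (a). For connected $G$ all the formulas make sense over $\mathbb Z$.

\emph{Step 3.} Fix a point of a cell. Let $y_1,\dots,y_q\in N_{G^\circ}T$ be the letters of \eqref{word} after the replacements, and put $\Omega_j=y_1\cdots y_j$. If $t_i\tau_it_i^{-1}$ is preceded by $j$ letters, put
$$\tau_i'=\Omega_j\,t_i\tau_it_i^{-1}\,\Omega_j^{-1}.$$
The initial segments of the word are then of the form $\tau_1'\cdots\tau_i'\,\Omega_j$. In particular
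\begin{equation}\label{total}
\tau_1'\cdots\tau_{k-1}'\,\Omega_q\,\tau_k=1 .
\end{equation}

Let $V$ be the rational cocharacter space of $T$, with an $N_GT$-invariant scalar product. Varying $t_i$ moves $\nu$ in the directions $\tau_1'\cdots\tau'_{i-1}(1-\tau_i')V$. Suppose that the $j$-th letter, with simple root $\alpha$, is replaced, and put $\beta_j=\Omega_{j-1}(\alpha)$. Varying its coordinate moves $\nu$ in the direction $\tau'_1\cdots\tau_i'(\beta_j^\vee)$, for the appropriate $i$.

If $\rho$ is not surjective on the cell, some cocharacter $\lambda\neq0$ is orthogonal to all these directions. By induction on $i$, each $\tau_i'$ fixes $\lambda$. Then $\lambda$ is orthogonal to each $\beta_j^\vee$. Let $L=C_{G^\circ}(\lambda)$. Replacing the $j$-th letter multiplies $\Omega_j$ on the left by an element of $\langle U_{\pm\beta_j}\rangle\subset[L,L]$. The product of the letters before any replacement is $1$, so $\Omega_q\in[L,L]$. By \eqref{total}, $\tau_k$ fixes $\lambda$ and $\tau_1'\cdots\tau_{k-1}'\tau_k\in[L,L]$. This proves (b).
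\end{proof}

We call the cells in (b) \emph{degenerate}, and denote by $\Sigma\subset\cA$ the union of their images. It is a finite union of translates of proper subtori, and it contains no non-resonant tuple.

\subsection{The ideal of relations}

Let $\Th\in H^{2\dim G}_{\TT,\cY}(\cX)$ be the pull-back under $\gamma$ of the equivariant class of the point $1\in G^\circ$, in cohomology with supports. For $\tau\in\cA$ we define a graded ideal
$$I_\tau=\{f\in\bS\mid f\cdot\Th=0\ \text{ in }H^*_{\TT,\cY_\tau}(\cX_\tau)\}.$$
If $\gamma|_{\cX_\tau}$ is a submersion along $\cY_\tau$, the Thom isomorphism gives
\begin{equation}\label{thom}
I_\tau=\ker\big(\bS\to H^*_\TT(\cY_\tau)\big).
\end{equation}
For connected $G$, the definition of $I_\tau$ makes sense in $\ell$-adic cohomology for the group with the same root datum over $\overline{\mathbb F}_p$, $p\neq\ell$.

\begin{proposition}\label{constant}
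The ideal $I=I_\tau$ does not depend on $\tau\in\cA\setminus\Sigma$. If $G$ is connected, the same ideal is obtained over $\overline{\mathbb F}_p$.
\end{proposition}
\begin{proof}
For the first assertion we work over $R=\C$. For the second we work over the localization $R\subset\C$ of $\mathbb Z[\zeta]$ at a prime above $p$, where $\zeta$ is a root of unity of sufficiently divisible order. In both cases $\cA'=\cA\setminus\Sigma$ is connected.

Over $\C$, call a sheaf on $\cA'$ \emph{elementary} if it is lisse of rank one. In the second case, call it elementary if it is of one of two kinds:
\begin{itemize}
\item a lisse sheaf of rank one whose geometric monodromy on the generic fibre has finite order prime to $p$;
\item the extension by zero of a lisse sheaf of rank one on the generic fibre, whose geometric monodromy has finite order divisible by $p$.
\end{itemize}
A non-zero morphism between elementary sheaves is an isomorphism on the generic fibre, so the sheaves are of the same kind and it is an isomorphism. Hence the finite iterated extensions of elementary sheaves form a subcategory $\mathcal E$ closed under kernels, cokernels and extensions, whose simple objects are the elementary sheaves \cite[1.2]{Ri}.

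Let $f\in\bS$ be homogeneous. Let $\cP$ be a product of spaces $\mathbb A^{a+1}\setminus0$, one for each factor $\mathbb G_m$ of $\TT$, with $a$ large compared with the degree of $f\cdot\Th$. Put $\cX'=\cX\times^\TT\cP$ and $\cY'=\cY\times^\TT\cP$, and let $\rho':\cY'\to\cA$ be induced by $\rho$. The variety $\cP/\TT$ is paved by affine spaces over which $\cP$ is trivial. So $\cY'$ also has a cell decomposition as in Proposition \ref{cells}, and only the non-degenerate cells lie over $\cA'$.

In suitable coordinates, a surjective homomorphism of split tori is a projection followed by a product of maps $z\mapsto z^d$. Decompose the direct image of $\Ql$ under such a product by the characters of the groups $\mu_d(R)$. The summands are elementary, because roots of unity of $p$-power order act trivially on the special fibre. The long exact sequences of the filtration now show that all the sheaves $R^j\rho'_!\Ql$ on $\cA'$ belong to $\mathcal E$.

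The morphism $\cX'\to\cA$ is smooth. Cup product with $f\cdot\Th$, followed by the trace map of this morphism, gives for a suitable $j$ a map
$$\phi_f:R^j\rho'_!\Ql\longrightarrow\Ql .$$
By base change, its stalk at $\tau$ is the linear form on $H^j_c(\cY'_\tau)$ that corresponds to $f\cdot\Th$ under Poincar\'e duality on $\cX'_\tau$. So this stalk vanishes if and only if $f\in I_\tau$. Since $\Ql$ is simple in $\mathcal E$, the map $\phi_f$ on $\cA'$ is either zero or surjective. Therefore $f$ lies in $I_\tau$ for all geometric points $\tau$ of $\cA'$, or for none.
\end{proof}

\begin{proposition}\label{stable}
The ideal $I$ is stable under $W_1\times\cdots\times W_k$.
\end{proposition}
\begin{proof}
Let $w_i\in W_i$ have representatives $\dot w_i\in N_{G^\circ}T$. Choose $\tau\in\cA$ so general that $C_{G^\circ}(\tau_i)^\circ=T_i$ for all $i$, and that neither $\tau$ nor $\tau'=(\dot w_i\tau_i\dot w_i^{-1})$ lies in $\Sigma$. Each $n_i\in\tau_iU$ is then $v_i\tau_iv_i^{-1}$ for a unique $v_i\in U$. The map $(h_i,n_i)\mapsto(h_iv_i)$ makes $\widehat\cX_\tau$ an equivariant affine space bundle over $(G^\circ)^k$, and $\gamma$ descends to $\gamma_\tau(h)=\prod h_i\tau_ih_i^{-1}$. So $I_\tau$ can be computed from $\gamma_\tau$, in $(G^\circ\times\TT)$-equivariant cohomology. The map $h_i\mapsto h_i\dot w_i^{-1}$ carries $\gamma_\tau$ to $\gamma_{\tau'}$ and twists the action of $\TT$ by $w=(w_i)$. Hence $I=I_{\tau'}=w(I_\tau)=w(I)$.
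\end{proof}

\begin{lemma}\label{compact}
Let $\tau\in\cA$ be arbitrary. Let $K$ be a compact $\TT^c$-space with an equivariant map to $\cY_\tau$, along whose image $\gamma|_{\cX_\tau}$ is a submersion. Then $I$ maps to zero in $H^*_{\TT^c}(K)$.
\end{lemma}
\begin{proof}
The fibres of $\rho$ on $\cX$ are identified equivariantly by writing $n_i=\tau_iv_i$. Apply Lemma \ref{perturb} to $\log\gamma$. For $\tau'\notin\Sigma$ close to $\tau$, it gives an equivariant map from $K$ to the part of $\cY_{\tau'}$ where $\gamma|_{\cX_{\tau'}}$ is a submersion. On this part the elements of $I=I_{\tau'}$ vanish, by the Thom isomorphism.
\end{proof}

\section{Lusztig strata and solvability}

In this section we show that $I$ decides solvability, and we deduce the three theorems of the introduction.

\subsection{The criterion}

Let $C_i\subset D_i$ be conjugacy classes, and let $E_i=E(C_i)\subset S_i$. The subspace $\mathbf E=E_1\otimes\cdots\otimes E_k$ of $\bS$ depends only on the strata of the $C_i$. It is irreducible under $\prod W_i$. By Proposition \ref{stable}, either $\mathbf E\subset I$ or $\mathbf E\cap I=0$.

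\begin{theorem}\label{criterion}
With the notation above:
\begin{enumerate}[(a)]
\item if $(C_i)$ has an irreducible solution, then $\mathbf E\cap I=0$;
\item if $(C_i)$ is generic and has no solution, then $\mathbf E\subset I$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $s_iu_i\in C_i$ with $s_i\in T\sigma_i$. Put $s=(s_i)$ and $M_i=C_{G^\circ}(s_i)^\circ$.

(a) Let $g_i=h_is_iu_ih_i^{-1}$ be an irreducible solution. Choose $M_i^c\supset T_i^c$ and set
$$K_i=\{x\in M_i^c\mid x^{-1}u_ix\in U^{s_i}\}.$$
This is a principal $T_i^c$-bundle over $\cB_{u_i}$. The map $(x_i)\mapsto(h_ix_i,\ s_ix_i^{-1}u_ix_i)\in\widehat\cX$ induces a $\TT^c$-equivariant map from $K=\prod K_i$ to $\cY_s$. All points of its image give the solution $(g_i)$, up to simultaneous conjugation. By Lemma \ref{submersion}, $\gamma|_{\cX_s}$ is a submersion there. By Lemma \ref{compact}, $I$ maps to zero in
$$H^*_{\TT^c}(K)=H^*(\cB_{u_1})\otimes\cdots\otimes H^*(\cB_{u_k}).$$
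By \ref{prelim}(b), the subspace $\bigotimes E_{M_i}(u_i)$ of $\mathbf E$ does not map to zero. So $\mathbf E\not\subset I$.

(b) Since $s$ is not resonant, $s\notin\Sigma$ and $I=I_s$. By \ref{prelim}(d) and Lemma \ref{closure}(a), all points of $\cY_s$ give irreducible tuples. So \eqref{thom} holds for $\tau=s$. Choose $X_i$ as in \ref{prelim}(c) and put $f=[X_1]\otimes\cdots\otimes[X_k]$, a non-zero element of $\mathbf E$. It is the class of the closed subvariety $\prod\widetilde X_i$ of $\prod s_iU$, so it vanishes on the complement. We have $\widetilde X_i\subset\overline{C_i}$. By Lemma \ref{closure}(b), the equivariant map $\cY_s\to\prod s_iU$, $(h,n)\mapsto n$, takes its values in that complement. Hence $f\in I$, and so $\mathbf E\subset I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The tuples $(C_i)$ and $(C_i')$ have the same subspace $\mathbf E$. Apply (a) to the first and (b) to the second. For the last assertion, recall that the solutions of a generic tuple are irreducible.
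\end{proof}

\subsection{Dependence on the Weyl group}

From now on $G$ is connected. We take $\sigma_i=1$, so that $\bS=S^{\otimes k}$ and $\cA=\TT=T^k$.

\begin{lemma}\label{isogeny}
Let $\psi:G\to G'$ be an isogeny over $\C$ or $\overline{\mathbb F}_p$, mapping $B,T$ onto $B',T'$. Then the isomorphism $\psi^*:\bS'\to\bS$ maps $I'$ onto $I$.
\end{lemma}
\begin{proof}
For $\tau\in T^k$, the map $\psi$ induces a finite surjective morphism of smooth varieties $\cX_\tau\to\cX'_{\psi(\tau)}$, compatible with the maps $\gamma$. Pull-back along it is injective on cohomology with supports, by the trace map. Replacing the group $\TT'$ by the isogenous torus $\TT$ does not change equivariant cohomology.

The class of $1\in G'$ pulls back to a non-zero multiple of the sum of the classes of the points $z\in\ker\psi$. These points are central. Multiplying $n_k$ by $z^{-1}$ identifies $\gamma^{-1}(z)\cap\cX_\tau$ with $\cY_{\tau(z)}$, where $\tau(z)=(\tau_1,\dots,\tau_{k-1},z^{-1}\tau_k)$. The sets $\gamma^{-1}(z)$ are disjoint, so
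$$\psi^*I'_{\psi(\tau)}=\bigcap_{z\in\ker\psi}I_{\tau(z)}.$$
Now take $\tau$ general and apply Proposition \ref{constant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{criterion}, it is enough to find a $W$-equivariant graded isomorphism $S'\to S$ whose $k$-th tensor power maps $I'$ onto $I$. Indeed, such an isomorphism matches the copies of $E(C_i')$ and $E(C_i)$ of lowest degree.

By Lemma \ref{isogeny} over $\C$, we may assume that $G$ and $G'$ are simply connected. An isomorphism of their Coxeter systems is a composite of isomorphisms of two kinds. Those of the first kind come from isomorphisms of root systems, hence of groups. Those of the second kind exchange long and short simple roots in one simple factor and are the identity on the others. By the isogeny theorem \cite[9.6.5]{Sp}, they are induced by an isogeny over $\overline{\mathbb F}_p$, with $p=2$ in types $B_n$, $C_n$, $F_4$ and $p=3$ in type $G_2$. We apply Lemma \ref{isogeny} to this isogeny, and return to $\C$ by Proposition \ref{constant}.
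\end{proof}

\subsection{An existence theorem}

For a finite list $X$ of elements of $S^1$, let $J(X)\subset S$ be the ideal generated by the products $\prod_{\alpha\in X\setminus H}\alpha$, where $H$ runs over the hyperplanes of $S^1$. If $X$ spans $S^1$, the dimension of $S/J(X)$ is the number of bases that can be extracted from $X$ (\cite{DM}, \cite[Chapter 11]{DP}). Let $X_j$ be the list of the positive roots, each repeated $j$ times. The ideal of Theorem \ref{C} is $J=J(X_{k-2})$.

\begin{lemma}\label{lists}
If $Y\subset X$ and $X\setminus Y$ spans $S^1$, then multiplication by $\prod_{\alpha\in Y}\alpha$ is an injective map $S/J(X\setminus Y)\to S/J(X)$.
\end{lemma}
\begin{proof}
We may assume that $Y=\{\alpha\}$ with $\alpha\neq0$. The cokernel is the algebra attached to the image of $X\setminus Y$ in $S^1/\langle\alpha\rangle$. Its dimension is the number of bases in $X$ containing $\alpha$. The source has dimension the number of the other bases, so the kernel is zero.
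\end{proof}

\begin{proposition}\label{product}
The multiplication map $m:S^{\otimes k}\to S$ sends $I$ into $J$.
\end{proposition}
\begin{proof}
Let $f\in I$, and let $\Delta$ be the product of the positive roots. By Lemma \ref{lists} it is enough to prove that $m(f)\Delta\in J(X_{k-1})$. Choose $z\in\mathfrak t$ outside all proper subspaces spanned by coroots.

Consider the $T$-equivariant map
$$\mu:(\mathfrak n^-\times\mathfrak n)^{k-1}\to\mathfrak t,\qquad\mu(\xi,\eta)=\text{the $\mathfrak t$-component of }\textstyle\sum_i[\xi_i,\eta_i].$$
The weights of $\mathfrak n^{k-1}$ form the list $X_{k-1}$. For fixed $\eta$, the map $\mu$ is linear in $\xi$, and its image is spanned by the coroots of the weights occurring in $\eta$. Let $V^\circ\subset\mathfrak n^{k-1}$ be the open set where these weights span $S^1$. Then $\mu$ is a submersion along $\mu^{-1}(z)$, and $\mu^{-1}(z)$ is an affine space bundle over $V^\circ$.

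The complement of $V^\circ$ is a union of coordinate subspaces, whose classes generate $J(X_{k-1})$. Since $H^*_T(\mathfrak n^{k-1})=S$ is pure, the usual weight argument \cite[8.2.7--8.2.8]{De} shows that these classes generate the kernel of restriction to $V^\circ$. Thus, as in \cite{HS},
\begin{equation}\label{hypertoric}
\ker\big(S\to H_T^*(\mu^{-1}(z))\big)=J(X_{k-1}).
\end{equation}
So it suffices to show that $m(f)\Delta$ vanishes on every compact $T^c$-stable subset $K$ of $\mu^{-1}(z)$.

Put $h_i=\exp\xi_i$, $n_i=\exp\eta_i$ and $y=\prod_{i<k}h_in_ih_i^{-1}$. Near the origin we can write $y=y_-y_0y_+\in U^-TU$. The linear term of $\log y$ is $\sum\eta_i\in\mathfrak n$, and its quadratic term is $\sum[\xi_i,\eta_i]$ modulo $\mathfrak n$. Hence $\log y_0=\mu+(\text{terms of order}\geq3)$. The maps
$$F_\varepsilon(\xi,\eta)=\varepsilon^{-2}\log y_0(\varepsilon\xi,\varepsilon\eta)-z$$
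therefore extend holomorphically to $\varepsilon=0$, with $F_0=\mu-z$. For small $\varepsilon\neq0$, Lemma \ref{perturb} followed by multiplication by $\varepsilon$ gives a $T^c$-equivariant map from $K$ to the set $\{y_0=\exp(\varepsilon^2z)\}$.

Let $K_0\subset K$ be the closed subset on which moreover $y_-=1$. Put $\tau=(1,\dots,1,\exp(-\varepsilon^2z))$. This tuple is not resonant for small $\varepsilon\ne0$, by the choice of $z$. So $f$ vanishes on $\cY_\tau$, by Lemmas \ref{submersion} and \ref{closure} and \eqref{thom}. Setting $n_k=y^{-1}$ defines a map $K_0\to\cY_\tau$, which is equivariant for the diagonal embedding $T^c\to\TT$. Hence $m(f)$ vanishes on $K_0$, and it lifts to $H^*_{T^c}(K,K_0)$.

On $K\setminus K_0$, the map $\log y_-$ is a nowhere vanishing equivariant map to $\mathfrak n^-$. So the Euler class $\pm\Delta$ of $\mathfrak n^-$ vanishes there. It follows that $m(f)\Delta$ vanishes on $K$.
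\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $f_1\cdots f_k\notin J$, then $f_1\otimes\cdots\otimes f_k\notin I$ by Proposition \ref{product}. Apply Theorem \ref{criterion}(b).
\end{proof}

\begin{corollary}\label{roots}
Let $(C_i)$ be generic. Suppose that $C_i$ lies in the stratum of an element of $T$ whose connected centralizer has root system $\Phi_i$. For $\alpha\in\Phi^+$ let $n(\alpha)$ be the number of indices $i$ with $\alpha\in\Phi_i$. If $n(\alpha)\leq k-2$ for all $\alpha$, and the roots with $n(\alpha)<k-2$ span $S^1$, then $(C_i)$ has a solution.
\end{corollary}
\begin{proof}
The space $E_i$ contains the product $f_i$ of the positive roots of $\Phi_i$. We have $f_1\cdots f_k=\prod\alpha^{n(\alpha)}$, and this is not in $J$ by Lemma \ref{lists}.
\end{proof}

\section{Examples}

\subsection{Triples in rank two}

\begin{proposition}
Let $G$ be connected and simple of rank two. A generic triple $(C_1,C_2,C_3)$ has a solution if and only if $\sum\dim C_i\geq2\dim G$.
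\end{proposition}
\begin{proof}
By Lemma \ref{submersion}, the variety of solutions is empty or of dimension $\sum\dim C_i-\dim G$. The orbit of an irreducible solution has dimension $\dim G$. So the inequality is necessary.

Let $N=|\Phi^+|$ and $E_i\subset S^{b_i}$. Then $\dim C_i=2N-2b_i$ and $\dim G=2N+2$, so the inequality reads $\sum b_i\leq N-2$. The ideal $J$ is generated by the polynomials $\Delta/\alpha$, of degree $N-1$. It therefore contains no non-zero product $f_1f_2f_3$, and Theorem \ref{C} applies.
\end{proof}

For instance, let $G=G_2$, with a long root $\alpha$ and a short root $\beta$. Let $C_1$ and $C_2$ be the classes of $\alpha^\vee(a)$ and $\beta^\vee(b)$. Let $C_3$ be the class of involutions or the class of short root elements. No proper Levi subgroup has roots of both lengths, so the triple is generic for general $a,b$. The dimensions are $10+10+8=2\dim G$. In both cases we obtain a two-parameter family of rigid triples in which no class is regular.

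\subsection{Classes that can be exchanged}

Let $G=SL_{2n+1}\rtimes\langle\sigma\rangle$, with $\sigma$ the graph automorphism, and let $D$ be the non-identity component. It contains a semisimple class with connected centralizer $SO_{2n+1}$ and one with connected centralizer $Sp_{2n}$. Both centralizers have Weyl group $W^D$, so $E$ is the sign representation on both classes. The two classes are isolated and cannot be deformed. By Theorem \ref{A}, replacing one by the other does not affect solvability, as long as both tuples are generic.

Finally, identify the Weyl groups of $Sp_{2n}$ and $SO_{2n+1}$. The transvections of $Sp_{2n}$ and the negatives of the reflections in $SO_{2n+1}$ have the same representation, spanned by $\prod_{i<j}(x_i^2-x_j^2)$. Theorem \ref{B} thus turns a generic problem for $Sp_{2n}$ involving transvections into one for $SO_{2n+1}$ involving reflections. Take $k=3$ with the other two classes regular. In Corollary \ref{roots} for $SO_{2n+1}$, the long roots have $n(\alpha)=1$, and the short roots have $n(\alpha)=0$ and form a basis. We recover at once the existence of the orthogonal and of the symplectic hypergeometric triples with generic eigenvalues.

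\begin{thebibliography}{99}
\bibitem{Ba} M.~Ballandras. Intersection cohomology of character varieties for punctured Riemann surfaces. \emph{J. \'Ec. polytech. Math.} 10, 2023.
\bibitem{BBM} W.~Borho, J.-L.~Brylinski and R.~MacPherson. \emph{Nilpotent orbits, primitive ideals, and characteristic classes}. Birkh\"auser, 1989.
\bibitem{BM} W.~Borho and R.~MacPherson. Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes. \emph{C. R. Acad. Sci. Paris} 292, 1981.
\bibitem{Ca} G.~Carnovale. Lusztig's strata are locally closed. \emph{Arch. Math.} 115, 2020.
\bibitem{CC} M.~Costa Cesari. Jordan classes and Lusztig strata in disconnected reductive groups. arXiv:2209.05215.
\bibitem{CB} W.~Crawley-Boevey. Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity. \emph{Publ. Math. IH\'ES} 100, 2004.
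\bibitem{CBS} W.~Crawley-Boevey and P.~Shaw. Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem. \emph{Adv. Math.} 201, 2006.
\bibitem{DM} W.~Dahmen and C.~A.~Micchelli. On the local linear independence of translates of a box spline. \emph{Studia Math.} 82, 1985.
\bibitem{DP} C.~De Concini and C.~Procesi. \emph{Topics in hyperplane arrangements, polytopes and box-splines}. Springer, 2011.
\bibitem{De} P.~Deligne. Th\'eorie de Hodge III. \emph{Publ. Math. IH\'ES} 44, 1974.
\bibitem{Deo} V.~Deodhar. On some geometric aspects of Bruhat orderings I. \emph{Invent. Math.} 79, 1985.
\bibitem{DR} M.~Dettweiler and S.~Reiter. Rigid local systems and motives of type $G_2$. \emph{Compos. Math.} 146, 2010.
\bibitem{DiM} F.~Digne and J.~Michel. Groupes r\'eductifs non connexes. \emph{Ann. Sci. \'Ec. Norm. Sup.} 27, 1994.
\bibitem{HS} T.~Hausel and B.~Sturmfels. Toric hyperk\"ahler varieties. \emph{Doc. Math.} 7, 2002.
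\bibitem{Ho} R.~Hotta. On Joseph's construction of Weyl group representations. \emph{T\^ohoku Math. J.} 36, 1984.
\bibitem{HoS} R.~Hotta and T.~A.~Springer. A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups. \emph{Invent. Math.} 41, 1977.
\bibitem{JY} K.~Jakob and Z.~Yun. A Deligne--Simpson problem for irregular $G$-connections over $\mathbb P^1$. Preprint, 2023.
\bibitem{Jo} A.~Joseph. On the variety of a highest weight module. \emph{J. Algebra} 88, 1984.
\bibitem{KNP} M.~Kamgarpour, G.~Nam and A.~Pusk\'as. Arithmetic geometry of character varieties with regular monodromy. Preprint, 2022.
\bibitem{Ka} N.~Katz. \emph{Rigid local systems}. Princeton University Press, 1996.
\bibitem{Ko} V.~Kostov. The Deligne--Simpson problem: a survey. \emph{J. Algebra} 281, 2004.
\bibitem{Le} E.~Letellier. Character varieties with Zariski closures of $GL_n$-conjugacy classes at punctures. \emph{Selecta Math.} 21, 2015.
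\bibitem{L15} G.~Lusztig. On conjugacy classes in a reductive group. In \emph{Representations of reductive groups}, 333--363. Birkh\"auser, 2015.
\bibitem{L21} G.~Lusztig. Strata of a disconnected reductive group. \emph{Indag. Math.} 32, 2021.
\bibitem{LS} G.~Lusztig and N.~Spaltenstein. Induced unipotent classes. \emph{J. London Math. Soc.} 19, 1979.
\bibitem{Me} A.~Mellit. Cell decompositions of character varieties. arXiv:1905.10685.
\bibitem{Ri} C.~M.~Ringel. Representations of $K$-species and bimodules. \emph{J. Algebra} 41, 1976.
\bibitem{Si} C.~Simpson. Products of matrices. In \emph{Differential geometry, global analysis, and topology}, CMS Conf. Proc. 12, 1991.
\bibitem{Sp} T.~A.~Springer. \emph{Linear algebraic groups}. Second edition, Birkh\"auser, 1998.
\bibitem{St} R.~Steinberg. \emph{Endomorphisms of linear algebraic groups}. Mem. Amer. Math. Soc. 80, 1968.
\end{thebibliography}
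\end{document}
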